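\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{question}{Question}

\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\x{{\mathbf x}}
\def\reg{\operatorname{reg}}
\def\projdim{\operatorname{projdim}}
\def\Index{\operatorname{index}}
\def\Tor{\operatorname{Tor}}
\def\lk{\operatorname{lk}}
\def\vn{\mathrm{v}}

\begin{document}

\title[removable circuits and chordality]{Removable circuits, non-linear strands and the limits of chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigdeli, Yazdan Pour and Zaare-Nahandi proved that the non-linear Betti numbers of the circuit ideal of a uniform clutter survive the deletion of circuits through a simplicial submaximal circuit. We drop the simpliciality hypothesis and determine exactly which deletions through a submaximal circuit preserve the multigraded non-linear Betti numbers. Next we show that even these deletions do not lead to a Fr\"oberg theorem in any degree $d\geq 3$: there are non-empty $d$-uniform clutters on $n$ vertices whose circuit ideal has linear quotients, and in which every proper subclutter with a linear resolution omits $\Omega(n^{d-1})$ circuits. The exponent is optimal. Our construction also decides Simon's conjecture for all but finitely many skeleta of simplices, and shows that the collapsibility of a complex is not bounded in terms of its Leray number, which answers a question of Matou\v{s}ek and Tancer.
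\end{abstract}
\maketitle

\section*{introduction}

By a theorem of Fr\"oberg \cite{Fr}, the square-free quadratic monomial ideals with a linear resolution correspond to chordal graphs. By a theorem of Dirac \cite{Dirac}, these are the graphs that can be taken apart by deleting simplicial vertices. It is natural to look for a reduction process which does the same for ideals generated in a degree $d>2$, that is, for $d$-uniform clutters.

Such a process was proposed by Bigdeli, Yazdan Pour and Zaare-Nahandi. Their main result \cite[Theorem 2.1]{BYZ} says that deleting any set of circuits through a \emph{simplicial} submaximal circuit does not affect the non-linear strands of the circuit ideal. It was refined to multigraded Betti numbers in \cite{BY}, and versions for more general monomial ideals were obtained in \cite{BF, Lu}. These results give sufficient conditions. Dochtermann \cite{Doch} studied the more general deletion of \emph{exposed} circuits, which preserves linear resolutions but may change the first non-linear strand. As for the converse direction, a clutter with a linear resolution over every field need not be chordal in the sense of \cite{BYZ} (see \cite{BY}), even if its ideal has linear quotients \cite{BB}. Recently Bolognini and Sentinelli \cite{BS} disproved Simon's conjecture \cite{Simon} that all skeleta of simplices are extendably shellable. In our language they found a $12$-uniform clutter with linear quotients and no exposed circuit. Their examples, and the further ones of Oh \cite{Oh}, have $d\geq 12$, while the conjecture is true for $d=2$ \cite{BYZ2, Doch} and for $d\geq n-3$ \cite{BE}, where $n$ is the number of vertices.

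This paper has two aims. The first is to replace the hypothesis of \cite[Theorem 2.1]{BYZ} by a necessary and sufficient one. We call a circuit \emph{removable} if it lies in a unique maximal clique, and lies on no cycle that avoids the remaining vertices of this clique. A deletion through an arbitrary submaximal circuit preserves the multigraded non-linear Betti numbers if and only if it is a sequence of deletions of removable circuits (Theorem~\ref{main}). The second aim is to decide whether this best possible process, or one with larger steps, characterizes linear resolutions. The answer is negative for every $d\geq 3$: one may be forced to delete on the order of $n^{d-1}$ circuits at once, which is the cost of deleting an entire vertex (Theorem~\ref{rigid}).

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:stability} proves Theorem~\ref{main}, starting from a criterion for arbitrary graded ideals. In Section~\ref{sec:reducible} we prove Theorem~\ref{rigid} and give two more applications of the construction behind it. For large $n$, the reduction process characterizes linear resolutions, and Simon's conjecture holds, precisely when $d=2$ or $d\geq n-3$ (Theorem~\ref{range}). Finally, for every $k$ there is a $2$-Leray complex which is not $k$-collapsible, and the $\vn$-number of an edge ideal is not bounded in terms of its regularity (Theorem~\ref{leray}).

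\section{preliminaries}\label{sec:prelim}

\subsection*{Resolutions and simplicial complexes}
Let $K$ be a field and $S=K[x_1,\ldots,x_n]$. We abbreviate $\Tor_i^S(M,K)$ to $\Tor_i(M)$, and we put $\beta_{i,j}(M)=\dim_K\Tor_i(M)_j$. For $W\subseteq[n]$ we set $\x_W=\prod_{i\in W}x_i$ and write $\beta_{i,W}$ for the Betti number in the multidegree of $\x_W$. If an ideal $I$ is generated in degree $d$, its \emph{non-linear} Betti numbers are the $\beta_{i,i+j}(I)$ with $j>d$. The least $i$ for which one of them is non-zero is $\Index(I)$, and $I$ has a \emph{linear resolution} if all of them vanish. A monomial ideal has \emph{linear quotients} if its minimal generators have an order $u_1,\ldots,u_m$ in which each $(u_1,\ldots,u_{i-1}):u_i$ is generated by variables. For an ideal generated in one degree, this implies a linear resolution over every field \cite[Proposition 8.2.1]{HH}. The zero ideal is considered to have both properties.

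Let $\Delta$ be a simplicial complex on $[n]$, with Stanley--Reisner ideal $I_\Delta$. We write $\Delta_W$ for the induced subcomplex on $W$, $\lk_\Delta(\sigma)$ for the link of a face $\sigma$, $2^W$ for the simplex on $W$, and $*$ for the join. The Betti numbers of $I_\Delta$ lie in square-free multidegrees and are given by Hochster's formula \cite[Theorem 8.1.1]{HH}:
\begin{equation}\label{hochster}
\beta_{i,W}(I_\Delta)=\dim_K\tilde H_{|W|-i-2}(\Delta_W;K).
\end{equation}

A face is \emph{free} if it lies in exactly one facet; in particular facets are free. We denote by $\vn(\Delta)$ the least cardinality of a free face. For $\sigma\in\Delta$ we have the irredundant decomposition
\begin{equation}\label{colon}
I_\Delta:\x_\sigma=\bigcap_{\tau\supseteq\sigma,\ \tau\text{ a facet}}(x_i\colon\ i\notin\tau).
\end{equation}
Hence this ideal is generated by linear forms if and only if $\sigma$ is free.

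\subsection*{Clutters}
Throughout, $d\geq2$. A \emph{$d$-uniform clutter} $\C$ on $[n]$ is a set of $d$-subsets of $[n]$, called \emph{circuits}. The circuits contained in $W$ form the clutter $\C|_W$. The clutter of all $d$-subsets is $\C_{n,d}$, and $\bar\C=\C_{n,d}\setminus\C$. The \emph{circuit ideal} of $\C$ is $I(\bar\C)=(\x_F\colon F\in\bar\C)$. A \emph{clique} is a set all of whose $d$-subsets are circuits. The cliques form a complex $\Delta(\C)$ with $I_{\Delta(\C)}=I(\bar\C)$. By \eqref{hochster}, the non-linear Betti numbers of $I(\bar\C)$ record the homology of the complexes $\Delta(\C)_W$ in degrees at least $d-1$.

A \emph{submaximal circuit} is a $(d-1)$-subset $e$ of a circuit. It is \emph{simplicial} if the union $N_\C[e]$ of the circuits containing it is a clique. A clutter is \emph{chordal} if it can be emptied by repeatedly deleting all circuits through a simplicial submaximal circuit, and $\mathfrak C_d$ is the class of chordal $d$-uniform clutters \cite{BYZ}. A circuit is \emph{exposed} if it lies in exactly one maximal clique \cite{Doch}. A \emph{cycle} of $\C$ is a $K$-linear combination of oriented circuits whose simplicial boundary is zero.

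\section{the exact condition for stability of non-linear strands}\label{sec:stability}

In this section we characterize the deletions through a submaximal circuit which leave the non-linear strands unchanged. The answer uses the following notion.

\begin{defn}
A circuit $F$ of $\C$ is \emph{removable} (over $K$) if it lies in exactly one maximal clique $N$, and $F$ has coefficient zero in every cycle of $\C|_{F\cup([n]\setminus N)}$.
\end{defn}

\begin{thm}\label{main}
Let $\C$ be a $d$-uniform clutter on $[n]$, let $e$ be any $(d-1)$-subset of $[n]$, and let $A\subseteq\{F\in\C\colon e\subset F\}$. Put $\D=\C\setminus A$, $I=I(\bar\C)$ and $J=I(\bar\D)$. The following are equivalent:
\begin{itemize}
\item[\rm (a)] $\beta_{i,W}(I)=\beta_{i,W}(J)$ for all $i$ and all $W$ with $|W|>i+d$;
\item[\rm (b)] the elements of $A$ have an order $F_1,\ldots,F_t$ in which each $F_s$ is removable in $\C\setminus\{F_1,\ldots,F_{s-1}\}$.
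\end{itemize}
These conditions imply the next one, and are equivalent to it if $|A|=1$:
\begin{itemize}
\item[\rm (c)] $\beta_{i,i+j}(I)=\beta_{i,i+j}(J)$ for all $i$ and all $j>d$.
\end{itemize}
Suppose that {\rm (b)} holds, and let $r_s$ be the number of vertices outside the maximal clique containing $F_s$ at the time of its deletion. Then
\[
\beta_{i,i+d}(J)=\beta_{i,i+d}(I)+\sum_{s=1}^t\binom{r_s}{i}\qquad\text{for all }i.
\]
In particular, if $I\neq0$, then $\reg(J)=\reg(I)$, $\Index(J)=\Index(I)$ and $\projdim(J)=\max\{\projdim(I),r_1,\ldots,r_t\}$.
\end{thm}

If $e$ is simplicial, then a circuit $F\supset e$ lies in the unique maximal clique $N=N_\C[e]$. It is the only circuit through $e$ inside $F\cup([n]\setminus N)$, so it is removable. The set $N\setminus(F\setminus e)$ is still a clique after its deletion. Thus (b) holds for every $A$ in every order, and we recover \cite[Theorem 2.1]{BYZ}. In that case the linear strand was computed in \cite{BY}.

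We first treat the addition of one form to an arbitrary graded ideal. The exact sequence below is the one underlying the usual mapping cone construction \cite{HT}. The main point is that a numerical equality of Betti numbers already forces the colon ideal to be linear.

\begin{prop}\label{form}
Let $I\subset S$ be a graded ideal and $f\notin I$ a form of degree $d$. Put $J=I+(f)$ and $Q=I:f$, and let $y_1,\ldots,y_r$ be a basis of the space $Q_1$ of linear forms in $Q$. The following are equivalent:
\begin{itemize}
\item[\rm (a)] $\beta_{i,i+j}(I)=\beta_{i,i+j}(J)$ for all $i$ and all $j>d$;
\item[\rm (b)] $Q=(y_1,\ldots,y_r)$, and $y_1\wedge\cdots\wedge y_r\otimes f$ is a boundary in the Koszul complex $\mathcal K=\bigwedge S_1\otimes_K S/I$.
\end{itemize}
If they hold, then the natural map $\Tor_i(I)\to\Tor_i(J)$ is injective for all $i$, and its cokernel has dimension $\binom ri$ and lies in degree $i+d$.

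If we only assume $Q=(y_1,\ldots,y_r)$, then this map is surjective in all degrees greater than $i+d$.
\end{prop}

\begin{proof}
We have $J/I\cong(S/Q)(-d)$ and an exact sequence
\[
\Tor_{i+1}(J/I)\to\Tor_i(I)\to\Tor_i(J)\to\Tor_i(J/I)\xrightarrow{\ \gamma_i\ }\Tor_{i-1}(I).
\]
The module $\Tor_i(J/I)$ vanishes in degrees below $i+d$. In degree $i+d$ it is the kernel of the Koszul map $\bigwedge^iS_1\to\bigwedge^{i-1}S_1\otimes S_1/Q_1$, which is $\bigwedge^iQ_1$. If $Q=(y_1,\ldots,y_r)$, it vanishes in all other degrees, and the last assertion follows.

In general we obtain $\beta_{i,i+j}(I)=\beta_{i,i+j}(J)$ for $j<d$, and
\[
\delta_i:=\beta_{i,i+d}(J)-\beta_{i,i+d}(I)=\dim_K\Big(\ker\gamma_i\cap\textstyle\bigwedge^iQ_1\Big).
\]
For $i\geq1$ the map $\gamma_i$ is the composite $\Tor_i(J/I)\to\Tor_i(S/I)\cong\Tor_{i-1}(I)$. So $\omega\in\bigwedge^iQ_1$ lies in $\ker\gamma_i$ if and only if $\omega\otimes f$ is a boundary in $\mathcal K$. For $i=0$ both conditions always hold.

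(a)$\Rightarrow$(b): Computing the Hilbert series of $I$ and $J$ from their resolutions gives
\[
(1-z)^nH_{S/Q}(z)=\sum_{i=0}^r\delta_i(-z)^i .
\]
The left side is a non-zero polynomial divisible by $(1-z)^{\operatorname{ht}Q}$, so $\operatorname{ht}Q\leq r$. As $Q$ contains the prime ideal $(y_1,\ldots,y_r)$ of height $r$, the two ideals are equal. The left side is therefore $(1-z)^r$. Hence $\delta_r=1$, which means that $y_1\wedge\cdots\wedge y_r\otimes f$ is a boundary.

(b)$\Rightarrow$(a): Contraction with an element of the dual space $S_1^*$ anticommutes with the differential of $\mathcal K$, so it maps boundaries to boundaries. Every wedge product of some of the $y_j$ is obtained, up to sign, from $y_1\wedge\cdots\wedge y_r$ by contractions. Thus $\gamma_i=0$ for all $i$. This proves (a) and the statement about the cokernel.
\end{proof}

\begin{rem}
The earlier sufficient conditions have a short explanation in these terms. Let $f=\ell g\notin I$ with $\ell$ linear, and suppose that $I:g$ is generated by linear forms. This ideal is prime, so $Q=I:g$. Then $y_1\wedge\cdots\wedge y_r\otimes f$ is the boundary of $\ell\wedge y_1\wedge\cdots\wedge y_r\otimes g$.
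\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Delta=\Delta(\C)$ and $\Delta'=\Delta(\D)$. Clearly (a) implies (c).

Suppose first that $A=\{F\}$. By \eqref{colon}, the ideal $I:\x_F$ is generated by linear forms if and only if $F$ lies in a unique maximal clique $N$, and then $I:\x_F=(x_i\colon i\notin N)$. In this case the element in Proposition~\ref{form}(b) has multidegree $W=F\cup([n]\setminus N)$. The part of $\mathcal K$ in this multidegree has the basis
\[
\textstyle\big(\bigwedge_{i\in W\setminus G}x_i\big)\otimes\x_G,\qquad G\in\Delta_W,
\]
and after adjusting signs it is the augmented cochain complex of $\Delta_W$. Our element corresponds to the cochain dual to $F$. Over a field, a cochain is a coboundary if and only if it vanishes on all cycles. So Proposition~\ref{form} shows that (c) holds if and only if $F$ is removable. The maps $\Tor_i(I)\to\Tor_i(J)$ are multigraded, so in this case the proposition also gives (a) and the formula for the linear strand.

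For general $A$, iteration shows that (b) implies (a) and the formula. The statements on regularity, index and projective dimension follow.

It remains to deduce (b) from (a). Put
\[
V=[n]\setminus e,\qquad X=\{v\in V\colon e\cup\{v\}\in A\},\qquad \Lambda=\lk_\Delta(e)\cup2^{V\setminus X}.
\]
The faces of $\Delta$ which are not in $\Delta'$ are the sets $e\cup G$ with $G\in\Lambda$ and $G\cap X\neq\varnothing$.

\medskip
\noindent\textbf{Claim.} $\Lambda$ is the clique complex of a chordal graph on $V$.

\smallskip
\noindent\textit{Proof of the claim.} Otherwise $\Lambda$ has a minimal non-face with at least three elements, or an induced cycle of length at least four. In either case some $\Lambda_U$ is a sphere of dimension $m\geq1$. Put $W=e\cup U$. If $U\not\subseteq X$, let $\Sigma=\Delta'_W$. If $U\subseteq X$, then $e$ is a facet of $\Delta'_W$, and we let $\Sigma=\Delta'_W\setminus\{e\}$. In both cases $\Sigma$ and $\Delta'_W$ have the same homology in degrees at least $d-1$.

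Up to a shift by $d-1$, the chain complex of the pair $(\Delta_W,\Sigma)$ is, in the first case, that of $\Lambda_U$ relative to the non-empty simplex $2^{U\setminus X}$. In the second case it is the augmented chain complex of $\Lambda_U$. So its homology is $K$ in degree $p=m+d-1$ and zero elsewhere, and we get an exact sequence
\[
0\to\tilde H_p(\Sigma)\to\tilde H_p(\Delta_W)\to K\to\tilde H_{p-1}(\Sigma)\to\tilde H_{p-1}(\Delta_W)\to0 .
\]
Since $p-1\geq d-1$, condition (a) and \eqref{hochster} say that the first two terms have equal dimension, and so do the last two. This contradicts exactness and proves the claim.

\medskip
A chordal graph is complete or has two non-adjacent simplicial vertices \cite{Dirac}. As $V\setminus X$ is a face of $\Lambda$, the set $X$, if non-empty, contains a vertex $v$ which is free in $\Lambda$. Then $F_1=e\cup\{v\}$ is exposed in $\C$. Deleting $F_1$ deletes the vertex $v$ from the link of $e$, and we can repeat the argument with $\Lambda_{V\setminus\{v\}}$ and $X\setminus\{v\}$. This orders $A$ so that each circuit is exposed when it is deleted. By the last assertion of Proposition~\ref{form}, no non-linear Betti number increases at any step. By (a), none of them changes at any step. The case $|A|=1$ now shows that each circuit is removable when it is deleted.
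\end{proof}

We can now identify all submaximal circuits for which the conclusion of \cite[Theorem 2.1]{BYZ} is true. Fix an order of the elements of $e$. For a cycle $z$, let $z(e,v)$ denote its coefficient at the oriented circuit $[e,v]$.

\begin{cor}\label{ridge}
Let $e$ be a submaximal circuit of $\C$, and let $N_1,\ldots,N_m$ be the maximal cliques containing $e$. Condition {\rm (c)} of Theorem~\ref{main} holds for every $A\subseteq\{F\in\C\colon e\subset F\}$ if and only if
\begin{itemize}
\item[\rm (i)] the sets $N_i\setminus e$ are pairwise disjoint, and
\item[\rm (ii)] $\sum_{v\in N_i\setminus e}z(e,v)=0$ for every $i$ and every cycle $z$ of $\C$.
\end{itemize}
\end{cor}

\begin{proof}
Conditions (i) and (ii) make every circuit through $e$ removable, and they persist when such a circuit is deleted. So they are sufficient.

Conversely, if (c) holds for all $A$, then every circuit through $e$ is exposed, which is (i). Fix $i$ and $v\in N_i\setminus e$, and put $F=e\cup\{v\}$ and $A=\{e\cup\{w\}\colon w\in N_i\setminus F\}$. Since (c) holds for $A$ and for $A\cup\{F\}$, the circuit $F$ is removable in $\C\setminus A$. It is also a maximal clique there, so it has coefficient zero in every cycle of $\C\setminus A$. Given a cycle $z$ of $\C$, we can add multiples of the boundaries of the cliques $F\cup\{w\}$, $w\in N_i\setminus F$, to obtain a cycle of $\C\setminus A$. This does not change the sum in (ii), which is therefore zero.
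\end{proof}

The simplicial case is $m=1$, where (i) and (ii) are automatic.

\begin{ex}\label{examples}
(1) Let $\C$ consist of the facets of a triangulated dunce hat, or of an iterated suspension of it. Then $\C$ has no non-zero cycle, and hence no clique with $d+1$ elements. Every submaximal circuit satisfies Corollary~\ref{ridge}. None is simplicial, since each lies in at least two circuits.

(2) The triangles of the six-vertex real projective plane are exposed. They are removable if and only if $\operatorname{char}K\neq2$. So an exact criterion has to involve the field.

(3) Glue a $4$-cycle to a $4$-cycle with a chord, at an end $e$ of the chord. Let $A$ consist of the chord and an edge of the first cycle at $e$. Before and after the deletion, the only homology in positive degree of an induced subcomplex comes from a single induced $4$-cycle, but this cycle has changed. Thus (c) holds and (a) fails, and the multigrading is needed in Theorem~\ref{main} when $|A|\geq2$.
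\end{ex}

\section{reducible clutters}\label{sec:reducible}

Theorem~\ref{main} suggests the following enlargement of the class of chordal clutters.

\begin{defn}
A $d$-uniform clutter is \emph{reducible} (over $K$) if it can be emptied by successively deleting removable circuits. We denote the class of these clutters by $\mathfrak R_d$.
\end{defn}

The ideal $I(\C_{n,d})$ has a linear resolution. So, by Theorem~\ref{main}, a clutter is reducible if and only if it can be emptied one circuit at a time in such a way that all the circuit ideals, including the first, have linear resolutions. Allowing steps which delete several circuits through a common submaximal circuit gives the same class. Note also that, by Proposition~\ref{form}, every exposed circuit is removable when $I(\bar\C)$ has a linear resolution.

We have $\mathfrak C_d\subseteq\mathfrak R_d$, and Example~\ref{examples}(1) shows that the inclusion is strict for $d\geq3$. One might hope that $\mathfrak R_d$, or a class defined by somewhat larger steps, contains every clutter with a linear resolution, at least for small $d$. The main result of this section rules this out.

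\begin{thm}\label{rigid}
For every $d\geq3$ there is an integer $n_d$ with the following property. For each $n\geq n_d$ there is a non-empty $d$-uniform clutter $\C$ on $[n]$ such that
\begin{itemize}
\item[\rm (a)] $I(\bar\C)$ has linear quotients, and hence a linear resolution over every field;
\item[\rm (b)] if $\D\subsetneq\C$ and $I(\bar\D)$ has a linear resolution over some field, or merely linear first syzygies, then $|\C\setminus\D|\geq\lfloor n/n_d\rfloor^{d-1}$.
\end{itemize}
\end{thm}

\begin{rem}
The exponent $d-1$ is optimal. Let $\C\neq\varnothing$ be any clutter whose circuit ideal has a linear resolution, and obtain $\D$ by deleting the at most $\binom{n-1}{d-1}$ circuits through a non-isolated vertex $v$. The complexes $\Delta(\D)_W$ and $\Delta(\C)_{W\setminus\{v\}}$ have the same faces with at least $d$ elements, so $I(\bar\D)$ has a linear resolution by \eqref{hochster}. The condition $d\geq3$ is optimal by the theorems of Fr\"oberg and Dirac.
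\end{rem}

\subsection{Admissible complexes}
To \emph{delete} a face from a complex means to remove all faces containing it. We call a complex on $V$ \emph{$d$-admissible} if it is obtained from $2^V$ by successively deleting free faces with at most $d$ elements. These steps are the elementary $d$-collapses of Wegner \cite{Wegner}, whose relation to chordal clutters was established in \cite{BF}. By \eqref{colon}, if $I_\Delta$ is generated in degree $d$ and has linear quotients, then $\Delta$ is $d$-admissible.

For a complex $\Delta$ on $V$ and a surjection $\pi\colon V'\to V$, the complex $\{G\subseteq V'\colon\pi(G)\in\Delta\}$ is an \emph{inflation} of $\Delta$. Inflations are also the main tool in \cite{BS, Oh}.

\begin{lem}\label{admissible}
Let $\Delta$ be $d$-admissible, and let $\C$ be the clutter of its faces with $d$ elements.
\begin{itemize}
\item[\rm (a)] The minimal non-faces of $\Delta$ have at most $d$ elements. Thus $\Delta$ and $\Delta(\C)$ have the same faces with at least $d$ elements.
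\item[\rm (b)] $\reg(S/I_\Delta)\leq d-1$ over every field, and $I(\bar\C)$ has linear quotients.
\item[\rm (c)] Every inflation of $\Delta$ is $d$-admissible.
\item[\rm (d)] The suspension of $\Delta$ is $(d+1)$-admissible, and its smallest free face has $\vn(\Delta)+1$ elements.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because every minimal non-face is one of the deleted faces. For the other parts we follow the sequence of deletions. Consider a step in which a free face $\sigma$, with facet $\tau$, is deleted from a $d$-admissible complex $\Sigma$.

(b) The kernel of $S/I_\Sigma\to S/(I_\Sigma+(\x_\sigma))$ is $\big(S/(x_i\colon i\notin\tau)\big)(-|\sigma|)$, which has regularity $|\sigma|\leq d$. So the bound on the regularity is preserved.

The new generators of the circuit ideal are the $\x_F$ with $\sigma\subseteq F\subseteq\tau$ and $|F|=d$. List them after the old ones, in lexicographic order. Among themselves they have linear quotients, since they are the products of $\x_\sigma$ with all square-free monomials of a fixed degree on $\tau\setminus\sigma$. If $\x_F$ is new and $\x_G$ is old, choose $i\in G\setminus\tau$. Then $F\cup\{i\}\notin\Sigma$, so by (a) some old generator divides $x_i\x_F$. Hence $x_i$ lies in the colon ideal belonging to $\x_F$, and it divides $\x_{G\setminus F}$. Thus this colon ideal is generated by variables.

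(c) It suffices to add one copy $v'$ of one vertex $v$. The face $\sigma$ is free in the inflation of $\Sigma$, and we delete it. If $v\in\sigma$, then $(\sigma\setminus\{v\})\cup\{v'\}$ is now free, with facet $(\tau\setminus\{v\})\cup\{v'\}$, and we delete it too. The result is the inflation of the next complex in the sequence.

(d) Let $a,b$ be the new vertices. Begin by deleting $\{a,b\}$ from $2^{V\cup\{a,b\}}$. Then replace each step by the deletion of $\sigma\cup\{a\}$, with facet $\tau\cup\{a\}$, followed by that of $\sigma$, with facet $\tau\cup\{b\}$. Finally, the free faces of the suspension are the sets $\rho\cup\{a\}$ and $\rho\cup\{b\}$ with $\rho$ free in $\Delta$.
\end{proof}

\subsection{Destroying small free faces}
Let $\Delta\neq\{\varnothing\}$ be a complex on $V$ with at least one and at most $q$ facets, where $q\geq2$. We shall take many copies of $\Delta$ and join each of them with a simplex that is assembled from facets of other copies.

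Choose a finite set $P$ of \emph{points} and a family of subsets of $P$, called \emph{lines}, such that every line has $q+1$ points, every point is on $q+1$ lines, and two points are on at most one common line. One may take the grid $\{0,\ldots,q\}^{q+1}$ with its axis-parallel lines, or a projective plane of order $q$ if $q$ is a prime power. A regular bipartite graph has a perfect matching, so there is a bijection $L\mapsto p_L$ from lines to points with $p_L\in L$.

A point $p$ lies on $q$ lines $L$ with $p_L\neq p$. To each of them assign a facet $T_{p,L}$ of $\Delta$, in such a way that for each $p$ every facet is used at least once. Define a complex on $P\times V$ by
\[
\Delta^+=\bigcup_L\big(\{p_L\}\times\Delta\big)*2^{U_L},\qquad\text{where}\quad U_L=\bigcup_{p\in L\setminus\{p_L\}}\{p\}\times T_{p,L}.
\]
Here $\{p\}\times\Delta$ is the copy of $\Delta$ on $\{p\}\times V$. Recall that a complex is \emph{flag} if all its minimal non-faces have two elements.

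\begin{prop}\label{plus}
The complex $\Delta^+$ has the following properties.
\begin{itemize}
\item[\rm (a)] If $d\geq3$ and $\Delta$ is $d$-admissible, then $\Delta^+$ is $d$-admissible. If in addition $\Delta$ is flag and the grid is used, then $\Delta^+$ is flag.
\item[\rm (b)] For every non-empty $\sigma\in\Delta^+$ there are faces $\tau\in\Delta^+$ and $\rho\in\Delta$ with $\sigma\subseteq\tau$, $|\rho|<|\sigma|$ and $\lk_{\Delta^+}(\tau)\cong\lk_\Delta(\rho)$.
\item[\rm (c)] $\vn(\Delta^+)\geq\vn(\Delta)+1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) We reach $\Delta^+$ in three stages.

\textit{Stage 1.} Let $\Pi$ be the complex on $P$ whose facets are the lines. The triples of points not contained in a line are the bases of a matroid of rank $3$, so they generate an ideal with linear quotients \cite[Lemma 1.3]{HT}. The complex of this ideal consists of $\Pi$ and all pairs of points, and it is therefore $3$-admissible. The pairs outside $\Pi$ are facets of it, and deleting them shows that $\Pi$ is $3$-admissible. By Lemma~\ref{admissible}(c), so is the inflation $\bigcup_L2^{L\times V}$.

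\textit{Stage 2.} Consider a complex $\bigcup_L2^{Z_L}$ with $\{p_L\}\times V\subseteq Z_L\subseteq L\times V$ for all $L$. Fix a line $L$ and a vertex $u=(p,v)\in Z_L$ with $p\neq p_L$. Let $w_1,\ldots,w_m$ be the elements of $Z_L$ outside $\{p\}\times V$, and delete the edges $\{u,w_1\},\ldots,\{u,w_m\}$ in turn. As two points lie on at most one line, every face containing $\{u,w_i\}$ is a subset of $Z_L$. So this edge is free when it is deleted, with facet $Z_L\setminus\{w_1,\ldots,w_{i-1}\}$. The surviving subsets of $Z_L$ which contain $u$ lie in $\{p\}\times V$, hence in $Z_{L'}$ for the line $L'$ with $p_{L'}=p$. The effect of these deletions is therefore to replace $Z_L$ by $Z_L\setminus\{u\}$. Starting from $Z_L=L\times V$ and repeating this, we arrive at
\[
Z_L=(\{p_L\}\times V)\cup U_L\qquad\text{for all }L.
\]

\textit{Stage 3.} For each $L$, perform on $\{p_L\}\times V$ the deletions that lead from $2^V$ to $\Delta$. A face $\sigma$ deleted in this sequence is a non-face of $\Delta$, so $\{p_L\}\times\sigma$ is contained in no $Z_{L'}$ with $L'\neq L$. If $\tau$ is the facet of $\sigma$ at the time of its deletion, then $\{p_L\}\times\sigma$ is thus free, with facet $(\{p_L\}\times\tau)\cup U_L$. At the end we obtain $\Delta^+$.

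In the grid, pairwise collinear points lie on one line, so $\Pi$ and its inflation are flag. Stage 2 adds only edges as non-faces, and Stage 3 adds the copies of the non-faces of $\Delta$. This proves the second assertion.

(b) Choose $L$ with $\sigma\in(\{p_L\}\times\Delta)*2^{U_L}$, and define $\rho\in\Delta$ by $\sigma\setminus U_L=\{p_L\}\times\rho$. If $|\rho|=|\sigma|$, then $\sigma=\{p_L\}\times\rho$. In this case $\rho\subseteq T_{p_L,L'}$ for some line $L'$, so $\sigma\subseteq U_{L'}$, and we replace $L$ by $L'$ and $\rho$ by $\varnothing$. Hence we may assume that $|\rho|<|\sigma|$. Put $\tau=(\{p_L\}\times\rho)\cup U_L$. The set $U_L$ lies over $q\geq2$ points of $L$, so only the faces of $(\{p_L\}\times\Delta)*2^{U_L}$ can contain it. Therefore $\lk_{\Delta^+}(\tau)=\{p_L\}\times\lk_\Delta(\rho)$.

(c) Let $\sigma$ be free in $\Delta^+$. It is non-empty, because $\Delta^+$ is not a simplex. With $\tau$ and $\rho$ as in (b), the face $\tau$ is free. So $\lk_\Delta(\rho)$ has only one facet, and $\rho$ is free in $\Delta$.
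\end{proof}

For $d\geq3$, let $\Delta_{d,0}$ be the boundary of a simplex with $d$ vertices. It is $d$-admissible, and $\vn(\Delta_{d,0})=d-1$. Put $\Delta_{d,k+1}=\Delta_{d,k}^+$, for any choice of the data above.

\begin{cor}\label{iterate}
The complex $\Delta_{d,k}$ is $d$-admissible and $\vn(\Delta_{d,k})\geq d-1+k$. Every face with at most $k$ elements is contained in a face whose link is isomorphic to $\Delta_{d,0}$.
\end{cor}

\begin{proof}
Use Proposition~\ref{plus} and induction on $k$. In the inductive step for the last assertion it is enough to treat non-empty faces, and one uses that a link in a link is a link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $n_d$ be the number of vertices of $\Delta_{d,d}$, and put $t=\lfloor n/n_d\rfloor$. Inflate $\Delta_{d,d}$ to a complex on $[n]$ by a map $\pi$ all of whose fibers have at least $t$ elements. Let $\C$ be the clutter of faces of the inflation with $d$ elements. It is non-empty, since the facets of $\Delta_{d,d}$ are free and so have more than $d$ elements. Part (a) follows from Lemma~\ref{admissible}(b) and (c).

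Let $\D$ be as in (b), put $J=I(\bar\D)$, and choose $F\in\C\setminus\D$. By Corollary~\ref{iterate}, $\pi(F)$ lies in a face $\tau$ whose link is the boundary of a $d$-set $B_0$. A minimal non-face inside the non-face $\tau\cup B_0$ must contain $B_0$, and it has at most $d$ elements. So $B_0$ is a non-face of $\Delta_{d,d}$.

Select $t$ elements in the fiber over each vertex of $B_0$. Let $B$ be one of the $t^d$ sets formed by taking one selected element from each of these fibers. Then $B\cap F=\varnothing$, and $B$ is the only $d$-subset of $F\cup B$ which is not in $\C$. Both $\x_B$ and $\x_F$ are minimal generators of $J$. The syzygy between them is a combination of linear multigraded syzygies whose multidegrees divide $\x_{F\cup B}$, and one of these involves $\x_B$. Hence $J$ has a minimal generator $\x_G$ with $G\subseteq F\cup B$ and $|G\cap B|=d-1$. Since $G\neq B$, we have $G\in\C\setminus\D$.

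The set $G$ determines $d-1$ elements of $B$, so it arises from at most $t$ of the sets $B$. Therefore $|\C\setminus\D|\geq t^{d-1}$.
\end{proof}

\subsection{Simon's conjecture vs $\mathfrak R_d$}
A pure complex is \emph{extendably shellable} if every shelling of a subcomplex generated by some of its facets extends to a shelling of the whole complex. A sequence $\x_{G_1},\ldots,\x_{G_m}$ of square-free monomials of degree $d$ has linear quotients if and only if the complements of the $G_i$ form a shelling \cite[Proposition 8.2.5]{HH}. Thus, as observed in \cite{BYZ2, Doch}, the $(n-d-1)$-skeleton of $2^{[n]}$ is extendably shellable if and only if every such sequence extends to an order of linear quotients for $I(\C_{n,d})$. By \eqref{colon}, each step of an extension is the deletion of an exposed circuit.

\begin{thm}\label{range}
Let $n\geq67213$ and $2\leq d\leq n-1$. The following are equivalent:
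\begin{itemize}
\item[\rm (a)] every $d$-uniform clutter on $[n]$ whose circuit ideal has a linear resolution over $K$ is reducible over $K$;
\item[\rm (b)] the $(n-d-1)$-skeleton of the simplex on $n$ vertices is extendably shellable;
\item[\rm (c)] $d=2$ or $d\geq n-3$.
\end{itemize}
The implications {\rm (c)}$\Rightarrow${\rm (a)}$\Rightarrow${\rm (b)} hold for all $n$.
\end{thm}

The implication (c)$\Rightarrow$(b) is known \cite{BE, BYZ2, Doch}. For $d\geq12$ we derive the converse from the following example of Bolognini and Sentinelli \cite[Theorems 3.11, 3.12 and Section 4]{BS}. For $m=16$:
\begin{itemize}
\item[$(*)_m$] there is a pure shellable $3$-dimensional complex $\Gamma$ on $m$ vertices which contains all edges but not all $4$-sets, and in which every missing $4$-set contains at least two minimal non-faces.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{range}]
For $\C\neq\C_{n,d}$, let $\Gamma$ be the Alexander dual of $\Delta(\C)$. Its facets are the complements of the elements of $\bar\C$, and its minimal non-faces are the complements of the maximal cliques. So a $d$-set is an exposed circuit if and only if its complement contains exactly one minimal non-face of $\Gamma$.

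(c)$\Rightarrow$(a): For $d=2$ this follows from the theorems of Fr\"oberg and Dirac. Let $n-d\leq3$. It suffices to find an exposed circuit in each $\C\neq\varnothing$ whose circuit ideal has a linear resolution. We may assume $\C\neq\C_{n,d}$. Since $\C\neq\varnothing$, the complex $\Gamma$ has a minimal non-face with at most $n-d$ elements. If there is one with exactly $n-d$ elements, its complement is exposed. If there is one with a single element, we add to it a face with $n-d-1$ elements and take the complement. Otherwise $n-d=3$, and the graph of $\Gamma$ has vertex set $[n]$ and is not complete. It is connected, because $\Gamma$ is Cohen--Macaulay \cite{ER}. So it has an induced path on three vertices, and the complement of these is exposed.

(a)$\Rightarrow$(b): An ideal generated in degree $d$ with linear quotients has a linear resolution, and removable circuits are exposed.

(b)$\Rightarrow$(c): Call a pair $(n,d)$ \emph{bad} if (b) fails for it. If $(n,d)$ is bad, then so is $(n+1,d)$; this is the cone argument of \cite{BS}. Indeed, discarding the multiples of $x_{n+1}$ from an order of linear quotients for $I(\C_{n+1,d})$ leaves one for $I(\C_{n,d})$.

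Let $3\leq d\leq11$. Using the projective plane of order $3$, we obtain $\Delta_{3,1}$ with $39$ vertices and $39$ facets. Using then the plane of order $41$, we obtain $\Delta_{3,2}$ with $39\cdot1723=67197$ vertices. By Corollary~\ref{iterate} and Lemma~\ref{admissible}(d), its $(d-3)$-fold suspension is $d$-admissible and has no free face with at most $d$ elements. By Lemma~\ref{admissible}(a) and (b), its faces with $d$ elements form a non-empty clutter with no exposed circuit, whose circuit ideal has linear quotients. It has at most $67213$ vertices, so $(n,d)$ is bad.

Let $12\leq d\leq n-4$. It suffices to prove $(*)_m$ for all $m\geq16$, because $(*)_{d+4}$ shows that $(d+4,d)$ is bad. Given $\Gamma$ as in $(*)_m$, inflate it by adding a copy $v'$ of a vertex $v$, and let $\Gamma'$ be the $3$-skeleton of the result. Then $\Gamma'$ contains all edges. Its facets are those of $\Gamma$ and the sets $T\cup\{v'\}$, where $T$ is a triangle of the star $2^{\{v\}}*\lk_\Gamma(v)$. Links, cones and skeleta of shellable complexes are shellable (see \cite{BW} for skeleta), so these triangles have a shelling order. They are faces of $\Gamma$, so appending the sets $T\cup\{v'\}$ in this order to a shelling of $\Gamma$ gives a shelling of $\Gamma'$. A missing $4$-set of $\Gamma'$ is either a copy of a missing $4$-set of $\Gamma$ or has the form $\{v,v',a,b\}$. In the second case it contains the minimal non-faces $\{v,a,b\}$ and $\{v',a,b\}$. This proves $(*)_{m+1}$.
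\end{proof}

\subsection{Collapsibility and the $\vn$-number}
A complex is \emph{$k$-Leray} if its induced subcomplexes have no reduced homology in degrees at least $k$; by \eqref{hochster}, this means $\reg(S/I_\Delta)\leq k$. It is \emph{$k$-collapsible} if it can be emptied by deleting free faces with at most $k$ elements. Every $k$-collapsible complex is $k$-Leray \cite{Wegner}. Matou\v{s}ek and Tancer \cite{MT} found $2k$-Leray complexes which are not $(3k-1)$-collapsible, and asked whether collapsibility is bounded by some function of the Leray number.

The algebraic counterpart concerns the \emph{$\vn$-number} $\vn(I)$, the least degree of a form $f$ for which $I:f$ is an associated prime of $I$. Civan \cite{Civan} showed that the difference $\vn(I)-\reg(S/I)$ is unbounded for edge ideals of connected graphs. We have $\vn(I_\Delta)=\vn(\Delta)$. Indeed, \eqref{colon} gives one inequality. For the other, such an $f$ lies in all minimal primes of $I_\Delta$ but one, so the same is true of one of its monomials, and the support of this monomial is a free face.

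\begin{thm}\label{leray}
Let $k$ be a positive integer.
\begin{itemize}
\item[\rm (a)] There is a flag complex $\Delta$, $2$-Leray over every field, with $\vn(\Delta)>k$. In particular $\Delta$ is not $k$-collapsible, and $I_\Delta$ is an edge ideal with $\reg(I_\Delta)\leq3$ and $\vn(I_\Delta)>k$.
\item[\rm (b)] There is a square-free monomial ideal $I$, generated in degree $3$ and with a linear resolution over every field, such that $\vn(I)>k$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The complex consisting of two isolated vertices is flag and $3$-admissible, and it has $\vn=1$. Apply Proposition~\ref{plus} to it $k$ times, using grids, and then apply Lemma~\ref{admissible}(b).

(b) Let $H$ be the graph of the complex $\Delta$ in (a); it has no isolated vertex. By Wilson's theorem \cite{Wilson}, the edge set of some complete graph can be partitioned into copies of $H$. Let $\Sigma$ be the union of the corresponding copies of $\Delta$. Every face of $\Sigma$ with at least two elements belongs to exactly one copy. Hence for $j\geq2$ the group $\tilde H_j(\Sigma_W;K)$ is the direct sum of the corresponding groups of the copies, and so it vanishes. As $\Sigma$ contains all edges, \eqref{hochster} shows that $I=I_\Sigma$ is generated in degree $3$ and has a linear resolution. The facets of each copy are facets of $\Sigma$, so a free face of $\Sigma$ is free in any copy that contains it. Thus $\vn(I)\geq\vn(\Delta)>k$.
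\end{proof}

\subsection{Conclusion}
Write $\mathrm{LinRes}_d$ for the class of $d$-uniform clutters whose circuit ideal has a linear resolution over $K$. For every field we have obtained
\[
\mathfrak C_2=\mathfrak R_2=\mathrm{LinRes}_2,\qquad\quad
\mathfrak C_d\subsetneq\mathfrak R_d\subsetneq\mathrm{LinRes}_d\quad(d\geq3).
\]
We have not tried to optimize the constant in Theorem~\ref{range}. The only pairs $(n,d)$ which its proof leaves undecided satisfy $3\leq d\leq11$ and $d+4\leq n<67213$.

\begin{question}
For $3\leq d\leq11$, what is the least number of vertices of a non-empty $d$-uniform clutter which has no exposed circuit and whose circuit ideal has linear quotients?
\end{question}

\end{document}
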